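# Differential calculi on quantum principal bundles over all flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aschieri, Fioresi, Latini and Weber localize a covariant first order calculus on $\mathcal O_q(G)$ to a sheaf on $G/P$, under three hypotheses on the underlying bundle. For Drinfeld–Jimbo quantum groups with $q$ not a root of unity, we obtain their theorem without these hypotheses, for every semisimple $G$, every parabolic $P$ and forms of every degree. The bundle is always locally trivial. Finite-dimensional calculi localize to free modules and are recovered as global sections. We compute the base forms of left covariant calculi and decide when their Atiyah sequence is exact. For a finite-dimensional left or right covariant calculus compatible with $P$, the sequence is never exact unless all base one-forms vanish. On every $G/P$ we construct an exact example with infinite-dimensional vertical part and base forms of finite positive rank.

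## 1. Introduction

### Previous results

Let $G$ be a connected complex semisimple group, $P\ne G$ a parabolic subgroup and $M=G/P$. Put $A=\mathcal O_q(G)$ and $H=\mathcal O_q(P)$, with quotient map $\pi:A\to H$. In [AFL], a sheaf $\mathcal F$ of $H$-comodule algebras on $M$ is built by inverting homogeneous coordinates in $A$. Its coinvariants form the structure sheaf $\mathcal O_M$. The construction assumes:

- **(H1)** each homogeneous coordinate generates an Ore set;
- **(H2)** the iterated Ore localizations exist and do not depend on the order.

The main theorem of [AFLW, §4.4] says that, under (H1) and (H2), a right covariant first order calculus on $A$ induces an $H$-covariant calculus on $\mathcal F$ and a calculus on $\mathcal O_M$. It identifies the base forms with the horizontal coinvariant forms under a third assumption:

- **(H3)** $\mathcal F$ is locally principal, that is, locally a faithfully flat Hopf–Galois extension.

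These hypotheses are verified in [AFL] for projective spaces; see [FLP] for further examples. Škoda's quantum Gauss decomposition trivializes the charts of the full flag variety of type A [Š1].

The Ore property of extremal coordinates is known in several forms [Jo, Š2, T1], as is the fact that they give a cover [LR, T2]. Tanisaki [T1] gives tensor decompositions of the localizations for the Borel subgroup. Škoda [Š3] isolated the "differential Ore condition" under which a calculus localizes by one-sided fractions.

For irreducible flag varieties, Heckenberger and Kolb [HK] constructed calculi of classical dimension, which Tanisaki [T3] recently derived from a calculus on $A$. There the structure group is the Levi factor rather than $P$.

### New results

Throughout, $A$ and $H$ are the Drinfeld–Jimbo quantizations, and $q\in\mathbb C^\times$ is not a root of unity. Fix the dominant weight $\lambda$ of a very ample line bundle on $M$. For $\eta$ in the Weyl group orbit $W\lambda$, let $c_\eta\in A$ be the extremal homogeneous coordinate of weight $\eta$. Let $U_\eta\subset M$ be the open set where its classical counterpart is nonzero. These sets cover $M$, and we give $M$ the topology they generate.

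**Theorem A.**

1. For every nonempty $I\subset W\lambda$, the $c_\eta$ with $\eta\in I$ generate a two-sided Ore set. The localizations $A_I$ define a sheaf $\mathcal F$ of $H$-comodule algebras with $\mathcal F(M)=A$.
2. The bundle $\mathcal F$ is locally trivial. There are comodule algebra maps $j_\eta:H\to\mathcal F(U_\eta)$, so that $\mathcal F(U_\eta)\cong\mathcal O_M(U_\eta)\#H$.
3. Let $\Sigma$ be any right Ore set of $A$ consisting of nonzero homogeneous elements of the homogeneous coordinate ring, not all constant. Then $A\Sigma^{-1}$ is a principal comodule algebra. Thus (H3) is automatic for the covers used in [AFLW] as well.

When the iterated localizations in (H2) exist, they are the $A_I$. We never need them to exist.

A *differential calculus* on $A$ is a differential graded algebra $\Omega^\bullet$ generated by $\Omega^0=A$. A left or right $A$-covariant calculus is *finite-dimensional* if its space of invariant one-forms is. Right $A$-covariance implies right $H$-covariance.

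**Theorem B.** Let $\Omega^\bullet$ be a right $H$-covariant differential calculus on $A$.

1. It extends to a sheaf $\Upsilon^\bullet$ of right $H$-covariant differential calculi on $\mathcal F$. The sheaf $\Upsilon^1$ is defined by the bimodules $A_I\otimes_A\Omega^1\otimes_AA_I$, as in [AFLW].
2. The base forms $\Upsilon_M^\bullet$, generated by $\mathcal O_M=\mathcal F^{\mathrm{co}H}$, are a sheaf of differential calculi on $\mathcal O_M$.
3. In every degree, the horizontal forms $\Upsilon^k_{\rm hor}=\mathcal F\,\Upsilon^k_M$ satisfy
$$\Upsilon^k_{\rm hor}\cong\mathcal F\otimes_{\mathcal O_M}\Upsilon^k_M,\qquad \Upsilon_M^k=\Upsilon^k_{\rm hor}\cap(\Upsilon^k)^{\mathrm{co}H}.$$
4. Suppose $\Omega^\bullet$ is left or right $A$-covariant and finite-dimensional, with invariant $k$-forms $\Lambda^k$. Then the localization is a two-sided Ore localization of $\Omega^\bullet$. Moreover $\Upsilon^k\cong\mathcal F\otimes\Lambda^k$ as left modules, and $\Upsilon^\bullet(M)=\Omega^\bullet$.

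Given a left covariant first order calculus $\Gamma_H$ on $H$, consider the Atiyah sequence
$$0\to\mathcal F\otimes_{\mathcal O_M}\Upsilon^1_M\to\Upsilon^1\xrightarrow{\rm ver}\mathcal F\,\square_H\,\Gamma_H\to0,\tag{1.1}$$
where $\mathrm{ver}(x\,dy)=x_{(0)}y_{(0)}\otimes x_{(1)}d_Hy_{(1)}$. Following [AFLW], the calculus is *principal* if (1.1) is well defined and exact on stalks. It is *principal covariant* if, in addition, it is right $H$-covariant and $\Gamma_H$ is bicovariant.

Let $R_n\subset A$ be the degree $n$ part of the homogeneous coordinate ring. A superscript $+$ denotes the kernel of the counit.

**Theorem C.** Let $\Gamma$ be a left $A$-covariant and right $H$-covariant first order calculus, with invariant forms $\Lambda=A^+/\mathcal R$. Suppose that the image $\mathcal K$ of $\ker\pi$ in $\Lambda$ is finite-dimensional. Then the image of $R_n^+$ in $\Lambda$ has constant dimension $\rho$ for large $n$, and $\Upsilon^1_M$ is locally free of rank $\rho$.

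For the quotient calculus $\Gamma_H$, the sequence (1.1) is exact at both ends, and its middle homology is free over $\mathcal F$ of rank $\dim\mathcal K-\rho$. Hence the calculus is principal covariant if and only if $\ker\pi\subset\mathcal R+R_n^+$ for large $n$.

**Theorem D.** Let $\Gamma$ be a finite-dimensional first order calculus on $A$. Suppose that it is right $A$-covariant, or that it is left $A$-covariant and right $H$-covariant. If the induced calculus on $\mathcal F$ is principal for some $\Gamma_H$, then $\Upsilon^1_M=0$.

**Theorem E.** Let $\mathfrak n$ be the nilradical of $\mathrm{Lie}\,P$. There is a left $A$-covariant calculus that induces a principal covariant calculus on $\mathcal F$, with $\Gamma_H$ universal and $\Upsilon^1_M$ locally free of rank $\dim\mathfrak n/[\mathfrak n,\mathfrak n]$. For irreducible flag varieties this rank is $\dim M$.

Theorem E shows that finite-dimensionality cannot be dropped from Theorem D.

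**Remark.** In [AFLW, §4.5.3], the 4D calculus on $\mathcal O_q(\mathrm{GL}_2)$ is stated to be principal covariant. The obstruction behind Theorem D is present there too, so that statement needs correcting. In the notation of that paper, the horizontal forms are $A_I\omega^2$, while
$$\omega^2\beta=\beta\omega^2-q^{-1}(q^{-1}-q)\alpha\omega^1.$$
So they do not form a sub-bimodule and cannot equal $\ker(\mathrm{ver})$. In the quotient calculus, $[\omega^2]=0$ forces $[\omega^1]=0$.

## 2. Conventions and standard facts

Let $T$ be a maximal torus in $P$, $\alpha_i$ the simple roots, $Q$ the root lattice and $Q_+=\sum\mathbb N\alpha_i$. The Levi factor $L$ of $P$ has simple roots indexed by $J=\{j:(\lambda,\alpha_j)=0\}$. Fix a logarithm of $q$. For rational $x$, we then have $q^x=1$ only if $x=0$.

We use the conventions of [Ja] for $\mathbf U=U_q(\mathfrak g)$:
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
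Here $K_\beta$ acts on weight $\nu$ by $q^{(\beta,\nu)}$, $K_i=K_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Write $\mathbf U_\gamma$ for the weight spaces of $\mathbf U$. Let $\mathbf U^>$ be generated by all $E_i$, and $\mathbf U_L$ by the $K_\beta$ and the $E_j,F_j$ with $j\in J$. Put $\mathbf U_P=\mathbf U^>\mathbf U_L$.

A *representation* means a finite-dimensional type 1 $\mathbf U$-module whose weights are characters of $T$. The simple ones are $V(\kappa)$, with highest weight vector $v_\kappa$. The algebra $A$ is spanned by the matrix coefficients $c_{f,v}(u)=f(uv)$. The map $\pi$ is restriction to $\mathbf U_P$, its image is $H$, and $\delta=(\mathrm{id}\otimes\pi)\Delta$.

The element $c_{f,v}$ has *left weight* $\mu$ if $f$ is supported on $V_\mu$, and *right weight* $\nu$ if $v\in V_\nu$. The action $c_{f,v}\lhd u=c_{f\circ u,v}$ makes $A$ a right $\mathbf U$-module algebra. It commutes with the right coactions $\Delta$ and $\delta$, and $\mathbf U_\gamma$ sends left weight $\mu$ to $\mu-\gamma$.

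A functional $X\in A^*$ acts on each representation by $f(Xv)=X(c_{f,v})$, and commutes with all module maps. The right adjoint action is $X\cdot u=S(u_{(1)})Xu_{(2)}$. In particular
$$X\cdot E_i=K_i^{-1}(XE_i-E_iX),\qquad X\cdot F_i=XF_i-F_iK_iXK_i^{-1}.\tag{2.1}$$

We use the following known results.

**(F1)** [APW, Ja, BG] Representations are completely reducible, and $V(\kappa)$ has the classical character. We have $A=\bigoplus_\kappa A(\kappa)$ with $A(\kappa)\cong V(\kappa)^*\otimes V(\kappa)$. The algebra $A^{sc}\supset A$ of the simply connected cover is a Noetherian domain. Hence $A$ lies in a division ring $\mathbb D$.

**(F2)** [Ja, Ch. 7] For $x\in V_\mu$ and $y\in V'_\nu$, the formula $x\otimes y\mapsto q^{-(\mu,\nu)}\Theta(y\otimes x)$ defines a module isomorphism $V\otimes V'\to V'\otimes V$. Here $\Theta=\sum_{\gamma\in Q_+}\Theta_\gamma$, with $\Theta_\gamma\in\mathbf U_{-\gamma}\otimes\mathbf U_\gamma$, $\Theta_0=1$ and $\Theta_{\alpha_i}\in\mathbb C^\times F_i\otimes E_i$.

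**(F3)** [Jo, Chs. 9–10; Y] Every finite-dimensional simple $A$-module is one-dimensional, given by $c_{f,v}\mapsto f(tv)$ for some $t\in T$. We write $t$ also for this character.

These references treat $A^{sc}$. In general, $A$ is the neutral component of a finite group grading on the Noetherian ring $A^{sc}$, so $A^{sc}$ is a finite $A$-module. A finite-dimensional $A$-module $N$ therefore embeds in the finite-dimensional $A^{sc}$-module $N\otimes_AA^{sc}$, and (F3) follows.

**(F4)** [Sc, Thm. I] Let $A'$ be an $H$-comodule algebra with coinvariants $B'$. It is principal if and only if it is an injective comodule and the canonical map $A'\otimes A'\to A'\otimes H$ is onto. In that case $A'\otimes_{B'}-$ and $(-)^{\mathrm{co}H}$ are inverse equivalences between left $B'$-modules and $H$-covariant left $A'$-modules.

**(F5)** [W] A left covariant $A$-bimodule has the form $A\otimes\Lambda$, with $\Lambda$ a right $A$-module and $(x\otimes m)a=xa_{(1)}\otimes ma_{(2)}$. Left covariant first order calculi $\Gamma$ correspond to right ideals $\mathcal R\subset A^+$, through
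$$\Lambda=A^+/\mathcal R,\qquad da=a_{(1)}\otimes[a_{(2)}]-a\otimes[1].$$
Brackets denote classes in $\hat\Lambda=A/\mathcal R=\mathbb C[1]\oplus\Lambda$.

The calculus is bicovariant exactly when $\mathcal R$ is stable under $\mathrm{Ad}(a)=a_{(2)}\otimes S(a_{(1)})a_{(3)}$. Likewise it is right $H$-covariant exactly when $\mathcal R$ is stable under $(\mathrm{id}\otimes\pi)\mathrm{Ad}$, and then $A\otimes\Lambda$ has the tensor product coaction.

For right covariant objects, interchange $a_{(1)}$ and $a_{(2)}$ in the formulas for the module structure and for $d$. In both cases $\mathcal R=\{a\in A^+:da\in A^+\Gamma\}$.

Finally, the homogeneous coordinate ring has components
$$R_n=\{c_{f,v_{n\lambda}}:f\in V(n\lambda)^*\}.$$
Let $c_\eta$ span the left weight $\eta$ part of $R_1$. Normalize $c=c_\lambda$ by $\varepsilon(c)=1$, and put $\chi=\pi(c)$, a grouplike element. By (F1),
$$R_n=\{a:\delta a=a\otimes\chi^n\}=c^n\lhd\mathbf U^>,\qquad\Delta R_n\subset A\otimes R_n,\qquad R_n^+\subset\ker\pi.\tag{2.2}$$

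## 3. The sheaf

**Lemma 3.1.** The monoid $\Sigma_I$ generated by the $c_\eta$, $\eta\in I$, is a two-sided Ore set.

*Proof.* Let $\eta=w\lambda$, and let $0\neq a\in A(\kappa)$ have left weight $\mu$ and right weight $\nu$. The $n+1$ elements $c_\eta^k\,a\,c_\eta^{n-k}$ have left weight $n\eta+\mu$ and right weight $n\lambda+\nu$. They lie in $\bigoplus_{\gamma\in Q_+}A(n\lambda+\kappa-\gamma)$.

Weight multiplicities are $W$-invariant and bounded by Kostant's partition function $p$. So these elements span a space of dimension at most
$$\sum_{\gamma\in Q_+}p(\kappa-\gamma-w^{-1}\mu)\,p(\kappa-\gamma-\nu).$$
This bound is finite and independent of $n$, so the elements are dependent for large $n$. Cancelling powers of $c_\eta$ on both sides gives
$$\sum_{k=0}^m z_k\,c_\eta^k\,a\,c_\eta^{m-k}=0,\qquad z_0z_m\neq0 .$$
Thus $ac_\eta^m\in c_\eta A$ and $c_\eta^ma\in Ac_\eta$. By linearity this holds for every $a\in A$, with $m$ large enough.

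Now induct on the length of a word $s=c_\eta s'$ in $\Sigma_I$. If $ac_\eta^m=c_\eta a'$ and $a's''=s'a''$ with $s''\in\Sigma_I$, then $ac_\eta^ms''=sa''$. This is the right Ore condition, and the left one is symmetric. ∎

Put $A_I=A\Sigma_I^{-1}\subset\mathbb D$ and $A_\eta=A_{\{\eta\}}$. Since $\delta c_\eta=c_\eta\otimes\chi$ is invertible in $A_I\otimes H$, the coaction extends to $A_I$. By (2.2), its coinvariants are
$$B_I=\{rs^{-1}: r\in R_n,\ s\in\Sigma_I\cap R_n,\ n\geq0\}.\tag{3.1}$$

The next proof adapts Joseph's normal element argument [Jo, §9.3].

**Lemma 3.2.** For every $n$ we have $\sum_\eta Ac_\eta^n=A$. Consequently $\bigcap_\eta A_\eta=A$.

*Proof.* Otherwise some simple left $A$-module $N$ contains a nonzero vector killed by every $c_\eta^n$. Let $\mathfrak a$ be the annihilator of $N$. Since $1=S(c_{(1)})c_{(2)}\in AR_1$, we have $R_1\not\subset\mathfrak a$. Choose $r\in R_1\setminus\mathfrak a$ of minimal left weight $\mu$.

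Let $a=c_{f,v}$ have left weight $\mu'$ and right weight $\nu'$. The braiding (F2) sends $v_\lambda\otimes v$ to $q^{-(\lambda,\nu')}v\otimes v_\lambda$. Taking matrix coefficients gives
$$ar=q^{(\lambda,\nu')-(\mu,\mu')}\,ra+\sum_k r_ka_k ,$$
where each $r_k\in R_1$ has left weight below $\mu$ and so lies in $\mathfrak a$.

It follows that the kernel of $r$ on $N$ is a proper submodule, so $r$ acts injectively. Taking $a=r$ now gives $(\mu,\mu)=(\lambda,\lambda)$. Thus $\mu\in W\lambda$ and $r$ is a multiple of $c_\mu$. This contradicts the injectivity of $r$.

If $x\in\bigcap A_\eta$, then $c_\eta^nx\in A$ for all $\eta$ and some $n$. Hence $x\in A$. ∎

For $p\in M$ put $I(p)=\{\eta:p\in U_\eta\}$. Suppose we are given objects $N_I$ with compatible maps $N_I\to N_{I'}$ for $I\subset I'$. They define a sheaf whose sections over $U$ are the compatible families $(x_p\in N_{I(p)})_{p\in U}$. Its stalk at $p$ is $N_{I(p)}$. This is the sheafification used in [AFLW].

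The $T$-fixed point of $U_\eta$ has $I(p)=\{\eta\}$, so the sections over $U_\eta$ are $N_{\{\eta\}}$.

Let $\mathcal F$ and $\mathcal O_M$ be the sheaves defined by $A_I$ and $B_I$. All transition maps are inclusions in $\mathbb D$, and a generic point lies in every $U_\eta$. Therefore $\mathcal F(M)=\bigcap A_\eta=A$. This proves Theorem A(1).

## 4. Local triviality

For $\eta\in W\lambda$ put
$$C_\eta=\{a\in A: a\lhd\mathbf U_\gamma=0\text{ whenever }(\eta,\gamma)<0\}.$$
This is a subalgebra, since the coproduct of $\mathbf U$ respects weights. It satisfies $\Delta C_\eta\subset C_\eta\otimes A$.

The maximum of $(\eta,\cdot)$ on the weights of $V(\kappa)$ is $(\lambda,\kappa)$. Since $V(\kappa)^*$ is simple, any nonzero weight vector in it can be moved by $\mathbf U$ to a weight where this maximum is attained. Hence
$$C_\eta=\bigoplus_\kappa\operatorname{span}\{a\in A(\kappa)\text{ of left weight }\mu:\ (\eta,\mu)=(\lambda,\kappa)\}.\tag{4.1}$$

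**Lemma 4.1.** There is a map of right $A$-comodule algebras $\tau_\eta:C_\lambda\to C_\eta$ with $\tau_\eta(c)\in\mathbb C^\times c_\eta$.

*Proof.* Every element of $W\lambda$ is reached from $\lambda$ by steps $\eta\mapsto s_i\eta$ with $(\eta,\alpha_i)>0$. So it suffices to construct a map $\tau:C_\eta\to C_{s_i\eta}$ for one such step. We use the form that Lusztig's braid operator takes on the ends of $\alpha_i$-strings.

We have $C_\eta\lhd F_i=0$. If $0\ne a\in C_\eta$ has left weight $\mu$, then $n=\langle\mu,\alpha_i^\vee\rangle\geq0$ and $a\lhd E_i^n\neq0=a\lhd E_i^{n+1}$. Using divided powers, set
$$\tau(a)=a\lhd E_i^{(n)}.$$
This map is colinear, preserves each $A(\kappa)$ and reflects left weights by $s_i$. By (4.1) it lands in $C_{s_i\eta}$, and it sends $c_\eta$ to a nonzero multiple of $c_{s_i\eta}$.

Let $b\in C_\eta$ be a second weight vector, with corresponding integer $m$. In the formula
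$$\Delta E_i^{(r)}=\sum_kq_i^{k(r-k)}E_i^{(r-k)}K_i^k\otimes E_i^{(k)},\qquad r=n+m,$$
only the term $k=m$ acts nontrivially on $a\otimes b$. Therefore
$$\tau(ab)=q_i^{nm}\,(\tau(a)\lhd K_i^m)\,\tau(b)=\tau(a)\tau(b).\qquad∎$$

**Lemma 4.2.** The map $\pi$ is injective on $C_\lambda$. For each $h\in H$, we have $h\chi^n\in\pi(C_\lambda)$ for all large $n$.

*Proof.* The triangular decomposition gives
$$\mathbf U=\mathbf U_P+\sum_{(\lambda,\gamma)<0}\mathbf U_\gamma\mathbf U_P.\tag{4.2}$$
Elements of $C_\lambda$ vanish on the second summand, which proves injectivity.

Write $h=\pi(c_{f,v})$ for a representation $V$. Put $Y=V\otimes V(n\lambda)$ and
$$Z=\{\phi\in Y^*:\phi\circ\mathbf U_\gamma=0\text{ whenever }(\lambda,\gamma)<0\}.$$
The subspace $V\otimes v_{n\lambda}$ is $\mathbf U_P$-stable and generates $Y$. By (4.2), restriction to it is an injection $Z\to V^*$.

We claim that $\dim Z=\dim V$ for large $n$. By the argument for (4.1), $\dim Z$ depends only on characters, so we may compute it classically. The sum of the weight spaces of $V(\kappa)$ maximizing $(\lambda,\cdot)$ is the simple $L$-module $V_L(\kappa)$. Thus
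$$\dim Z=\sum_\kappa[Y:V(\kappa)]\dim V_L(\kappa).$$
By [PRV], for $n\lambda+\nu$ dominant,
$$[Y:V(n\lambda+\nu)]=\dim\{x\in V_\nu: e_i^{\langle n\lambda,\alpha_i^\vee\rangle+1}x=0\text{ for all }i\}.$$
For large $n$ the conditions reduce to $e_jx=0$ for $j\in J$. So this number is the multiplicity of $V_L(\nu)$ in $V$. For large $n$, the weight $n\lambda+\nu$ is also dominant for every $L$-dominant weight $\nu$ of $V$. Since $\dim V_L(n\lambda+\nu)=\dim V_L(\nu)$, the claim follows.

Thus $f$ extends to some $\phi\in Z$. The element $c_{\phi,\,v\otimes v_{n\lambda}}$ lies in $C_\lambda$, and its image under $\pi$ is $h\chi^n$. ∎

*Proof of Theorem A(2).* By Lemma 4.2, $H$ is the right ring of fractions of $\pi(C_\lambda)\cong C_\lambda$ at the powers of $\chi$. The map $\tau_\eta\circ(\pi|_{C_\lambda})^{-1}$ sends $\chi$ to a unit of $A_\eta$, so it extends to an algebra map $j_\eta:H\to A_\eta$.

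The algebra maps $\delta j_\eta$ and $(j_\eta\otimes\mathrm{id})\Delta$ agree on $\pi(C_\lambda)$, and hence on $H$. So $j_\eta$ is colinear. As usual [AFLW, §2.3], $b\#h\mapsto b\,j_\eta(h)$ is then an isomorphism $B_I\#H\to A_I$ for every $I\ni\eta$. ∎

The maps $\pi$ and $\varepsilon$ extend to $A_\lambda$. They satisfy $\pi j_\lambda=\mathrm{id}$ and $\pi|_{B_\lambda}=\varepsilon$. Since $A_\lambda=B_\lambda\, j_\lambda(H)$, we obtain
$$\ker\pi\subset B_\lambda^+A_\lambda.\tag{4.3}$$

*Proof of Theorem A(3).* Put $A'=A\Sigma^{-1}$. The canonical map is onto, because it sends $xS(a_{(1)})\otimes a_{(2)}$ to $x\otimes\pi(a)$. By (F4), it remains to show that $A'$ is an injective comodule.

Let $Y\subset H$ be a finite-dimensional subcoalgebra containing $1$. Choose $s\in\Sigma\cap R_n$ with $n$ so large that $Y\chi^n\subset\pi(C_\lambda)$. By (2.2), $s=c^n\lhd u$ for some $u$. Then
$$\varphi(y)=\big((\pi|_{C_\lambda})^{-1}(y\chi^n)\lhd u\big)s^{-1}$$
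is a colinear map $Y\to A'$ with $\varphi(1)=1$.

We now apply Doi's averaging formula [D]. Let $N'\subset N$ be finite-dimensional comodules. Extend a colinear map $N'\to A'$ to a linear map $g:N\to A'$. For $Y$ large enough, the map
$$x\mapsto g(x_{(0)})_{(0)}\;\varphi\big(S(g(x_{(0)})_{(1)})\,x_{(1)}\big)$$
is defined, is colinear and agrees with $g$ on $N'$. Comodules are locally finite, so Zorn's lemma gives injectivity. ∎

## 5. Proof of Theorem B

**(1)** Let $\Omega_I^\bullet$ be the graded algebra obtained from $\Omega^\bullet$ by universally adjoining inverses of the $c_\eta$, $\eta\in I$. Its components of degree zero and one are $A_I$ and $A_I\otimes_A\Omega^1\otimes_AA_I$.

The rule $d(c_\eta^{-1})=-c_\eta^{-1}(dc_\eta)c_\eta^{-1}$ respects the relations $c_\eta c_\eta^{-1}=1=c_\eta^{-1}c_\eta$. So it extends $d$ to a graded derivation. Its square is a derivation vanishing on $\Omega^\bullet$, and hence is zero.

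The coaction extends by the universal property, and commutes with $d$ because it does so on generators. Thus $\Omega_I^\bullet$ is an $H$-covariant differential calculus on $A_I$. These calculi are functorial in $I$ and define $\Upsilon^\bullet$.

**(2)** The differential graded subalgebras $\Omega^\bullet(B_I)\subset\Omega_I^\bullet$ generated by the $B_I$ define $\Upsilon_M^\bullet$.

**(3)** By Theorem A each $A_I$ is principal, so the descent argument of [AFLW] applies in every degree. By (F4), the inclusion $\Omega^k(B_I)\subset(\Omega_I^k)^{\mathrm{co}H}$ gives an injection
$$A_I\otimes_{B_I}\Omega^k(B_I)\hookrightarrow A_I\otimes_{B_I}(\Omega^k_I)^{\mathrm{co}H}\cong\Omega_I^k .$$
Its image is the module of horizontal forms. By (F4) again, the coinvariants of that image are $\Omega^k(B_I)$. This proves both assertions on stalks.

By Theorem A(3), the proofs of (1)–(3) also apply to any other cover defined by Ore sets of homogeneous coordinates.

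**(4)** By (F5), $\Omega^k=A\otimes\Lambda^k$. The space $\Lambda^k$ is finite-dimensional, since $\Omega^k$ is a quotient of $(\Omega^1)^{\otimes_Ak}$.

By (F3), a composition series of $\Lambda^k$ gives a finite filtration of $\Omega^k$ by sub-bimodules with quotients $A_\sigma$. Here $A_\sigma$ is $A$ with its right action twisted by $\sigma(a)=a_{(1)}t(a_{(2)})$ or by $\sigma(a)=t(a_{(1)})a_{(2)}$, for some $t\in T$. In particular, $\Omega^k$ is free on both sides.

Each $\sigma$ rescales every $c_\eta$, so it extends to an automorphism of $A_I$. Hence the natural maps
$$A_I\otimes_AN\longrightarrow A_I\otimes_AN\otimes_AA_I\longleftarrow N\otimes_AA_I\tag{5.1}$$
are bijective for $N=A_\sigma$. All three functors are exact, so the maps are bijective for $N=\Omega^k$.

Thus left fractions and right fractions of forms coincide, and $\Sigma_I$ is a two-sided Ore set of regular elements of $\Omega^\bullet$. It follows that
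$$\Omega_I^k=A_I\otimes_A\Omega^k=A_I\otimes\Lambda^k.$$
Finally, $\Upsilon^k(M)=\mathcal F(M)\otimes\Lambda^k=\Omega^k$ by Theorem A(1). ∎

## 6. Base forms and the Atiyah sequence

Let $\Gamma=A\otimes\Lambda$ be as in Theorem C, and let $\Gamma_I$ be its localization. Thus $\mathcal K=[\ker\pi]$ is a finite-dimensional submodule of $\Lambda$.

For $\eta\in I$, right multiplication by $c_\eta$ is bijective on $A_I\otimes\mathcal K$, by the argument for (5.1). The action of $A$ on $\hat\Lambda/\mathcal K$ factors through $H$. So on $A_I\otimes\hat\Lambda/\mathcal K$ and $A_I\otimes\Lambda/\mathcal K$, the same multiplication is the bijection $x\otimes m\mapsto xc_\eta\otimes m\chi$.

Hence $A_I\otimes\hat\Lambda$ and $A_I\otimes\Lambda$ are $A_I$-bimodules, and
$$\Gamma_I=A_I\otimes\Lambda,\qquad dy=(1\otimes[1])y-y\otimes[1]\quad(y\in A_I).\tag{6.1}$$
The second formula holds because both sides are derivations that agree on $A$.

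In the same way, $c$ acts bijectively on $\mathcal K$ and on $\hat\Lambda$. So $[y]=[1]y$ is defined for $y\in A_\lambda$. Put
$$\mathcal W=[B_\lambda^+]=\bigcup_n\,[R_n^+]c^{-n}\subset\mathcal K .$$
The union is increasing and $\mathcal K$ is finite-dimensional, so
$$\mathcal Wc^n=[R_n^+]\quad\text{for large }n.\tag{6.2}$$

**Proposition 6.1.** For every $I$ we have $A_I\,dB_I=A_I\otimes\mathcal W$.

*Proof.* Put $\mathcal W_n=\mathcal Wc^n$ and $\hat{\mathcal W}_n=[B_\lambda]c^n=\mathbb C[c^n]\oplus\mathcal W_n$. We have $c^nR_m\subset B_\lambda c^{n+m}$ and $\Delta R_m\subset A\otimes R_m$. Therefore
$$(A_I\otimes\mathcal W_n)R_m\subset A_I\otimes\mathcal W_{n+m},\qquad(A_I\otimes\hat{\mathcal W}_n)R_m\subset A_I\otimes\hat{\mathcal W}_{n+m}.\tag{6.3}$$

For $\eta\in I$, right multiplication by $c_\eta$ induces a surjection
$$A_I\otimes\mathcal K/\mathcal W_n\to A_I\otimes\mathcal K/\mathcal W_{n+1}.$$
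These are free left modules of the same finite rank, and $A_I\subset\mathbb D$. So the surjection is injective, and consequently $(A_I\otimes\mathcal W_n)c_\eta=A_I\otimes\mathcal W_{n+1}$.

On the quotients $A_I\otimes\hat{\mathcal W}_n/\mathcal W_n\cong A_I$, the induced map is the bijection $x\mapsto xc_\eta$. Thus
$$(A_I\otimes\hat{\mathcal W}_n)c_\eta=A_I\otimes\hat{\mathcal W}_{n+1}.\tag{6.4}$$
By (3.1), (6.3) and (6.4), $A_I\otimes\hat{\mathcal W}_0$ is stable under right multiplication by $B_I$. Now (6.1) gives $dB_I\subset A_I\otimes\mathcal W$.

Conversely, for $r\in R_n$ we have $1\otimes[r]=S(r_{(1)})(1\otimes[1])r_{(2)}$. For large $n$ this gives
$$A_I\otimes\hat{\mathcal W}_n=A_I\otimes[R_n]\subset A_I(1\otimes[1])R_n .$$
Multiplying on the right by $c_\eta^{-n}$ gives $A_I\otimes\hat{\mathcal W}_0\subset A_I(1\otimes[1])B_I$. Projecting onto $A_I\otimes\Lambda$ along $A_I\otimes[1]$ gives $A_I\otimes\mathcal W\subset A_I\,dB_I$. ∎

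*Proof of Theorem C.* By (6.2), $\rho=\dim\mathcal W$. Horizontal forms are a subcomodule, so $\mathcal W$ is a subcomodule of $\Lambda$.

For $\eta\in I$, the map
$$x\otimes m\mapsto x\,j_\eta(S^{-1}m_{(1)})\otimes m_{(0)}$$
is an automorphism of the left module $A_I\otimes\mathcal W$. Its inverse is obtained by omitting $S^{-1}$. It sends $1\otimes\mathcal W$ to coinvariants. So the horizontal forms on $U_\eta$ have a basis of $\rho$ coinvariant elements. By Theorem B(3), these form a basis of $\Upsilon_M^1$ on $U_\eta$.

The quotient calculus $\Gamma_H$ has right ideal $\pi(\mathcal R)$. It is therefore bicovariant, with invariant forms $\Lambda/\mathcal K$. We use the standard isomorphism
$$A_I\otimes\Lambda/\mathcal K\to A_I\,\square_H\,\Gamma_H,\qquad x\otimes m\mapsto x_{(0)}\otimes x_{(1)}m.$$
By (6.1), the projection $A_I\otimes\Lambda\to A_I\otimes\Lambda/\mathcal K$ sends $x\,dy$ to $xy_{(0)}\otimes[y_{(1)}-\varepsilon(y_{(1)})]$. So this projection is the map $\mathrm{ver}$.

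By Theorem B(3) and Proposition 6.1, the sequence (1.1) is therefore
$$\mathcal F\otimes\big(0\to\mathcal W\to\Lambda\to\Lambda/\mathcal K\to0\big).$$
Its only homology is $\mathcal F\otimes\mathcal K/\mathcal W$. Since $\mathcal Kc=\mathcal K$, (6.2) shows that this vanishes exactly when $[R_n^+]=\mathcal K$ for large $n$. ∎

*Proof of Theorem E.* Put
$$\mathsf T=\sum_{i\notin J}F_i\cdot\mathbf U_L\subset\mathbf U.$$
In the irreducible case this is a tangent space of the kind used in [HK, T3].

For $i\notin J$ and $j\in J$, (2.1) gives $F_i\cdot E_j=0$, and the Serre relations give $F_i\cdot F_j^{\,1-\langle\alpha_i,\alpha_j^\vee\rangle}=0$. So $F_i\cdot\mathbf U_L$ is a finite-dimensional simple module with the weights of $V_L(-\alpha_i)$. These modules are pairwise non-isomorphic. Classically their sum is dual to $\mathfrak n/[\mathfrak n,\mathfrak n]$, so $\dim\mathsf T=\dim\mathfrak n/[\mathfrak n,\mathfrak n]$.

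Let $\mathcal R\subset\ker\pi$ be the annihilator of $\hat{\mathsf T}=\mathbf U_P+\mathsf T$. For $u\in\mathbf U_L$,
$$\Delta(F_i\cdot u)=1\otimes F_i\cdot u+F_i\cdot u_{(2)}\otimes S(u_{(1)})K_i^{-1}u_{(3)}.$$
Hence $\Delta\hat{\mathsf T}\subset\hat{\mathsf T}\otimes\mathbf U$, and $\mathcal R$ is a right ideal.

For every $k$ we have $F_i\cdot E_k\in\mathbf U_P$. Since $\mathbf U_P=\mathbf U^>\mathbf U_L$, it follows that $\hat{\mathsf T}\cdot\mathbf U_P\subset\hat{\mathsf T}$. So the calculus defined by $\mathcal R$ is right $H$-covariant. Its quotient calculus is universal, because $\pi(\mathcal R)=0$.

By construction, $\mathcal K=\ker\pi/\mathcal R$ embeds in $\mathsf T^*$. Let $n\geq1$. If $X\in\mathsf T$ annihilates $R_n^+$, then $Xv_{n\lambda}\in\mathbb Cv_{n\lambda}$. As $0$ is not a weight of $\mathsf T$, this means $Xv_{n\lambda}=0$.

The elements of $\mathsf T$ that kill $v_{n\lambda}$ form a $\mathbf U_L$-submodule containing no $F_i$ with $i\notin J$. That submodule is therefore zero. So $R_n^+$ maps onto $\mathsf T^*$, and $[R_n^+]=\mathcal K\cong\mathsf T^*$. Theorem C completes the proof. ∎

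## 7. Theorem D for left covariant calculi

Whenever $\mathrm{ver}$ is defined, it satisfies $\mathrm{ver}(x\omega y)=\delta(x)\,\mathrm{ver}(\omega)\,\delta(y)$. So exactness of (1.1) forces the horizontal forms to be a sub-bimodule. The left covariant case of Theorem D therefore follows from the next result.

**Proposition 7.1.** Let $\Gamma$ be finite-dimensional, left $A$-covariant and right $H$-covariant. If $A_\lambda\,dB_\lambda$ is a sub-bimodule of $\Gamma_\lambda$, then $\ker\pi\subset\mathcal R$ and $\Upsilon_M^1=0$.

*Proof.* **Step 1: elements of degree zero.** By Proposition 6.1, $A_\lambda\otimes\mathcal W$ is a right submodule. Applying $\varepsilon\otimes\mathrm{id}$ shows that $\mathcal WA\subset\mathcal W$. Since $\mathcal W$ is finite-dimensional, also $\mathcal Wc^{-1}=\mathcal W$. By (4.3) and (6.2),
$$\mathcal K=\mathcal W=[R_N^+]\quad\text{for large }N.\tag{7.1}$$

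Grade $A$ by right weight minus left weight. The ideal $\mathcal R$ is graded, by $H$-covariance, and $R_N^+$ has no component of degree zero. Hence
$$\text{every element of degree zero in }\ker\pi\text{ lies in }\mathcal R.\tag{7.2}$$

The space $\mathcal T=\mathcal R^\perp\subset A^*$ is finite-dimensional, is spanned by weight vectors, and satisfies $\mathcal T\cdot\mathbf U_P\subset\mathcal T$. Choose $n\geq1$ with $\mathcal T\cdot E_i^n=0$ for all $i$.

Fix $i\notin J$ and $X\in\mathcal T$ of weight $-\alpha_i$. We shall show that $Xv_{N\lambda}=0$ whenever $m=\langle N\lambda,\alpha_i^\vee\rangle\geq2n$.

**Step 2: comparing strings.** For dominant $\kappa$, put $Z(\kappa)=\bigoplus_kV(\kappa)_{\kappa-k\alpha_i}$. This is a simple module for $E_i,F_i,K_i$. It is stable under $X$ and under the weight zero element
$$h=X\cdot E_i=K_i^{-1}(XE_i-E_iX)\in\mathcal T.$$
In particular,
$$\operatorname{tr}_{Z(\kappa)}(K_ih)=0.\tag{7.3}$$

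For a weight $\nu$ of $Z(\kappa)$, let $e^\kappa_\nu\in A$ be the diagonal matrix coefficient of the line $V(\kappa)_\nu$. The algebra $\mathbf U_P$ is spanned by products $yK_\beta x$, where $y$ is a monomial in the $F_j$ with $j\in J$, and $x$ is a monomial in all the $E_k$.

If $e_\nu^\kappa(yK_\beta x)\neq0$, then $x$ is a power of $E_i$ and the weights of $x$ and $y$ cancel. Since $i\notin J$, this forces $x=y=1$. So $\pi(e^\kappa_\nu)$ depends only on $\nu$. By (7.2), the eigenvalue of $h$ on $Z(\kappa)_\nu$ depends only on $\nu$.

The eigenvalues of $K_i$ on $Z(N\lambda)$ are the distinct numbers $q_i^l$, for $l=m,m-2,\dots,-m$. So $h=\phi(K_i)$ on $Z(N\lambda)$, for a polynomial $\phi$ of degree at most $m$.

The weights $N\lambda-r\alpha_i$ with $0\le 2r\le m$ are dominant. By what we have just shown, $h=\phi(K_i)$ on each $Z(N\lambda-r\alpha_i)$ as well. Put $\psi(z)=z\phi(z)$. Applying (7.3) to these nested strings and subtracting consecutive equations gives
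$$\psi(q_i^l)+\psi(q_i^{-l})=0\qquad(l=m,m-2,\dots,-m).\tag{7.4}$$

**Step 3: the degree of $\phi$.** Put $(D\phi)(z)=\big(\phi(z)-\phi(q_i^{-2}z)\big)/z$. By (2.1), on $Z(N\lambda)$ we have
$$0=h\cdot E_i^n=(D^n\phi)(K_i)\,E_i^n .$$
The polynomial $D^n\phi$ has degree at most $m-n$. It vanishes at the $m-n+1$ eigenvalues of $K_i$ on the image of $E_i^n$, so it is zero. Since $q$ is not a root of unity, $\deg\phi<n$.

The Laurent polynomial $\psi(z)+\psi(z^{-1})$ thus has exponents in $[-n,n]$. By (7.4) it has $m+1>2n$ roots, so it vanishes. As $\psi$ contains only positive powers of $z$, we get $\psi=0$.

Therefore $X$ commutes with $E_i$ on $Z(N\lambda)$. The vector $Xv_{N\lambda}\in\mathbb CF_iv_{N\lambda}$ is then killed by $E_i$, and so is zero.

**Step 4: conclusion.** Take $N$ large. Only functionals of weight $-\alpha_i$ can pair nontrivially with $c^N\lhd E_i$. So Step 3 gives $c^N\lhd E_i\in\mathcal R$ for $i\notin J$. For $j\in J$ we have $c^N\lhd E_j=0$.

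For $r\in R_N$, evaluating the second factor of $\mathrm{Ad}(r)$ on $u\in\mathbf U_P$ gives $\chi^N(u_{(2)})\,r\lhd S(u_{(1)})$. Hence $\mathcal R\cap R_N$ is stable under every $\lhd K_k^{\pm1}$ and every $\lhd E_k$.

Since $R_N=c^N\lhd\mathbf U^>$, it follows that $R_N^+\subset\mathcal R$. By (7.1), $\mathcal K=\mathcal W=0$. ∎

## 8. Theorem D for right covariant calculi

Let $\Gamma=A\otimes\Lambda$ be right covariant and finite-dimensional, with right ideal $\mathcal R$. Assume that (1.1) is exact. We show that nonzero base forms would give a nowhere vanishing twisted vector field on $M$, and that no such field exists.

**Step 1: a bicovariant quotient.** Write $\Gamma=\Gamma_u/\mathcal N$, where $\Gamma_u\subset A\otimes A$ is the universal calculus, with the diagonal action $\lhd$. Put $\mathcal N'=\mathcal N\lhd\mathbf U$. This is a left and right subcomodule. It is a sub-bimodule because
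$$a(\omega\lhd u)b=\big((a\lhd Su_{(1)})\,\omega\,(b\lhd S^{-1}u_{(3)})\big)\lhd u_{(2)}.$$
So $\Gamma'=\Gamma_u/\mathcal N'$ is a finite-dimensional bicovariant calculus, with right ideal $\mathcal R'\supset\mathcal R$. By (5.1), the kernel of $\Gamma_I\to\Gamma_I'$ is $A_I\otimes\Lambda_0$, where $\Lambda_0=\mathcal R'/\mathcal R$.

The vertical map $\Gamma_u\to A\otimes\Gamma_H$ kills $\mathcal N$. It commutes with $\lhd$, acting on the first factor of the target, so it kills $\mathcal N'$. Thus
$$A_I\otimes\Lambda_0\subset\ker(\mathrm{ver})=A_I\,dB_I.$$

The image of the sub-bimodule $A_\lambda\,dB_\lambda$ in $\Gamma'_\lambda$ is again a sub-bimodule. By Proposition 7.1, $\ker\pi\subset\mathcal R'$ and $\Gamma'$ has no nonzero horizontal forms. Hence $A_I\,dB_I=A_I\otimes\Lambda_0$. The coaction is on the first factor, so taking coinvariants gives
$$B_I\,dB_I=B_I\otimes\Lambda_0.\tag{8.1}$$
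It remains to show that $\Lambda_0=0$.

**Step 2: more elements of $\mathcal R'$.** Put $e=\dim V(\lambda)$. We claim that
$$a-\varepsilon(a)\in\mathcal R'\qquad\text{for }a\in A(n\lambda)\text{ with }e\mid n.\tag{8.2}$$

Work in $A/\mathcal R'$. Suppose that $[c^n]$ is $\mathrm{Ad}$-invariant, as it is for $n=0$. Then $a\mapsto[c^na]$ is $\mathrm{Ad}$-colinear on $A(\lambda)$. It kills $R_1^+$, because $c^nR_1^+\subset\ker\pi$. The annihilator of its kernel is therefore an adjoint submodule $Y\subset\operatorname{End}V(\lambda)$ with $Yv_\lambda\subset\mathbb Cv_\lambda$.

A lowest weight vector of a nontrivial simple summand of $Y$ has nonzero weight, so it kills $v_\lambda$. By (2.1) it commutes with each $F_i$ up to a scalar, so it kills all of $V(\lambda)$. Thus there is no such summand, and $Y\subset\mathbb C\,\mathrm{id}$.

It follows that $[c^na]=\varepsilon(a)[c^{n+1}]$ for $a\in A(\lambda)$, and this identity shows that $[c^{n+1}]$ is invariant. By induction, $[a]=\varepsilon(a)[c^n]$ for all $a$ in the product space $A(\lambda)^n\supset A(n\lambda)$.

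If $e\mid n$, then $V(\lambda)^{\otimes n}$ contains the trivial representation, because it does so classically. Then $1\in A(\lambda)^n$, so $[c^n]=[1]$. This proves (8.2).

**Step 3: a twisted vector field.** Suppose that $\Lambda_0\neq0$. By (F3), $\Lambda_0$ has a one-dimensional quotient module, given by some $t\in T$. Extend the quotient map to a functional $X$ on $A/\mathcal R$ with $X(1)=0$. Put
$$\partial=(\mathrm{id}\otimes X)\,d:A_I\to A_I.$$
On $A$ this is $\partial c_{f,v}=c_{f\circ X,v}$.

Let $\sigma$ be the automorphism of $A_I$ extending $a\mapsto t(a_{(1)})a_{(2)}$. It rescales left weight vectors. By (8.1),
$$B_I\,\partial(B_I)=B_I,\qquad\partial(by)=\partial(b)\sigma(y)+b\,\partial(y)\quad(b\in B_I,\ y\in A_I).\tag{8.3}$$
By (8.2),
$$X(aa')=X(a)t(a')+\varepsilon(a)X(a')\qquad(a\in A(n\lambda),\ e\mid n,\ a'\in A).\tag{8.4}$$

By (8.3), there is $b\in B_\lambda^+$ with $\varepsilon(\partial b)\neq0$. Choose a positive multiple $N$ of $e$ such that $r=bc^N\in R_N^+$. Then
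$$X(r)=\varepsilon(\partial r)=\varepsilon(\partial b)\,t(c^N)\neq0.$$
Decompose the operator $X$ on $V=V(N\lambda)$ into weight components $X_\beta$. We have shown that $X_{-\gamma}v_{N\lambda}\neq0$ for some $0\neq\gamma\in Q_+$.

**Step 4: the weights of $X$.** By (8.4), $X$ acts on $V\otimes V$ as $X\otimes t+1\otimes X$. It commutes with the braiding (F2), and so does each weight component. This gives
$$(X_\beta\otimes t+1\otimes X_\beta)\,\Theta=\Theta\,(X_\beta\otimes K_\beta^{-1}+tK_\beta^{-1}\otimes X_\beta).\tag{8.5}$$
Let $\beta\neq0$ and $X_\beta\neq0$. We compare the terms of (8.5) that have given weights in the two tensor factors.

- If $-\beta\notin Q_+$, the terms of weights $(\beta,0)$ give $t=K_\beta^{-1}$ on $V$.
- If $\beta\notin Q_+$, the terms of weights $(0,\beta)$ give $t=K_\beta$ on $V$.

In particular $t=K_\gamma^{-1}$ on $V$.

Suppose that $\gamma$ is not a simple root. For $\beta=-\gamma$, the terms of weights $(-\alpha_k,\alpha_k-\gamma)$ give
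$$F_k\otimes(X_{-\gamma}E_k-E_kX_{-\gamma})=0\quad\text{for every }k.$$
If $F_k$ vanishes on $V$, so does $E_k$. Thus $X_{-\gamma}$ commutes with every $E_k$, and $X_{-\gamma}v_{N\lambda}$ is a highest weight vector of weight $N\lambda-\gamma$. This is impossible in the simple module $V$.

So $\gamma=\alpha_i$ for some $i$, and $i\notin J$ because $N\lambda-\alpha_i$ is a weight of $V$.

For any $\beta\neq0$ with $X_\beta\ne0$, one of $K_{\beta\pm\alpha_i}$ now acts trivially on $V$. The corresponding element $\beta\pm\alpha_i$ lies in the rational span of the weights of $V$ and is orthogonal to all of them, so it is zero. Hence $X$ has only the weights $0$ and $\pm\alpha_i$ on $V$. By (8.4), the same holds on each $V(kN\lambda)\subset V^{\otimes k}$.

Thus $\partial$ changes left weights on $R_{kN}$ only by multiples of $\alpha_i$. Applying (8.3) with $y=c_\eta^{kN}$ for large $k$ shows that the same is true on each $B_\eta$.

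**Step 5: restriction to a projective line.** The left weights of $B_\lambda$ lie in $-Q_+$, and those of $B_{s_i\lambda}$ lie in $-s_iQ_+$. For $\eta\in I=\{\lambda,s_i\lambda\}$, let $D_\eta\subset B_\eta$ be the sum of the components with weight in $\mathbb Z\alpha_i$.

The ray spanned by $\pm\alpha_i$ is an edge of each of these cones, so the projection $B_\eta\to D_\eta$ is a ring homomorphism. It commutes with $\partial$ by Step 4. Hence (8.3) gives
$$D_\eta\,\partial(D_\eta)=D_\eta.\tag{8.6}$$

The weights $n\lambda-k\alpha_i$ have multiplicity at most one in $V(n\lambda)$. Using common denominators in (3.1), each component of $B_I$ with weight in $\mathbb Z\alpha_i$ therefore has dimension at most one.

The elements
$$z=(c\lhd E_i)c^{-1}\in B_\lambda,\qquad z'=(c_{s_i\lambda}\lhd F_i)\,c_{s_i\lambda}^{-1}\in B_{s_i\lambda}$$
are nonzero, of weights $-\alpha_i$ and $\alpha_i$. So $zz'\in\mathbb C^\times$, and
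$$D_\lambda=\mathbb C[z],\qquad D_{s_i\lambda}=\mathbb C[z^{-1}].$$

By (8.3), $\partial(\mathbb C[z])\subset\mathbb C[z]\,\partial z$. Then (8.6) forces $\partial z\in\mathbb C^\times$. Likewise $\partial(z^{-1})\in\mathbb C^\times$. But now
$$0=\partial(zz^{-1})=\partial(z)\,\sigma(z^{-1})+z\,\partial(z^{-1})$$
is a nontrivial linear relation between $z^{-1}$ and $z$, which have different weights.

This contradiction shows that $\Lambda_0=0$. By (8.1), $\Upsilon_M^1=0$, and Theorem D is proved. ∎
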